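# Nested pebbles and transitive closure: classical pebbles suffice, and determinism is a real restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelfriet and Hoogeboom proved that, on ranked trees, first-order logic with $k$-ary deterministic transitive closure equals deterministic $k$-head automata with nested pebbles that can be retrieved from a distance. We show that for every $k\ge2$ the equality already holds with classical pebbles, which must be picked up where they lie. We also show that for $k=1$ it fails for nondeterministic automata: one fixed nondeterministic tree-walking automaton, without pebbles, has no deterministic equivalent with any number of nested pebbles. Hence pebble tree automata cannot be determinized, and unary deterministic transitive closure is strictly weaker on trees than unary positive transitive closure.

## 1. Previous and new results

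Trees are finite, ordered and ranked. First-order logic (FO) has label predicates, the $i$-th child relations, the ancestor relation and equality. We use three extensions, in which all closures are reflexive.

- $\mathrm{FO{+}DTC}^k$ allows the transitive closure of a formula $\varphi(\bar x,\bar y)$ that defines a partial function on $k$-tuples. Parameters and nesting are allowed.
- $\mathrm{FO{+}posTC}^k$ allows the closure of any such formula, functional or not, but only under an even number of negations.
- $\mathrm{FO{+}STC}^1$ allows formulas $[\mathrm{STC}_{x,y}\varphi](a,b)$ with arbitrary nesting and negation. This formula says that $a$ and $b$ are connected in the undirected graph with an edge $\{x,y\}$ whenever $\varphi(x,y)$ holds.

A $k$-head tree-walking automaton has a finite control and $k$ heads that move along edges. Each head sees the label, the child number and the pebbles at its node. There are finitely many pebbles, and they are *nested*: only the last one dropped may be lifted. A *strong* pebble can be lifted wherever the heads are. A *weak* (classical) pebble can be lifted only when a head is on it.

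We write $\mathrm{DPW}^k$ and $\mathrm{NPW}^k$ for the languages of deterministic and nondeterministic $k$-head automata with strong pebbles. We write $\mathrm{wDPW}^k$ for the deterministic class with weak pebbles, and $\mathrm{NW}^1$ for nondeterministic one-head automata without pebbles.

### Best previous results

The main theorem of Engelfriet and Hoogeboom [4], and its nondeterministic companion, state that for all $k\ge1$
$$\mathrm{DPW}^k=\mathrm{FO{+}DTC}^k,\qquad \mathrm{NPW}^k=\mathrm{FO{+}posTC}^k. \tag{EH}$$
They ask whether strong pebbles are more powerful than weak ones for multi-head automata. They also ask whether $\mathrm{DPW}^1\subseteq\mathrm{NPW}^1$ is strict, and whether $\mathrm{NW}^1\subseteq\mathrm{DPW}^1$.

Bojańczyk, Samuelides, Schwentick and Segoufin [2] proved that weak and strong pebbles are equivalent for **one head**. They also proved that for each $n$, some language in $\mathrm{NW}^1$ is not accepted deterministically with $n$ pebbles. That language **depends on $n$**, so this does not separate $\mathrm{DPW}^1$ from $\mathrm{NPW}^1$.

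Tree-walking automata without pebbles can be neither determinized (Bojańczyk and Colcombet [1]) nor complemented (Martynova and Okhotin [7]). Both witness languages lie in $\mathrm{DPW}^1$. Ten Cate and Segoufin [3] separated full unary transitive closure logic from monadic second-order logic. On words, OpenAI [8] recently proved an exponential state lower bound for simulating nondeterministic automata by two-way deterministic ones.

To my knowledge, the three questions above have remained open.

### New results

**Theorem 1.** For every ranked alphabet and every $k\ge2$,
$$\mathrm{wDPW}^k=\mathrm{DPW}^k=\mathrm{FO{+}DTC}^k.$$

This strengthens the main theorem of [4] by removing the nonstandard feature of its automaton model. It includes the case of strings.

**Theorem 2.** There is a language $L\in\mathrm{NW}^1$ that is not definable in $\mathrm{FO{+}STC}^1$, and hence not in $\mathrm{FO{+}DTC}^1$. Consequently
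$$\mathrm{NW}^1\not\subseteq\mathrm{DPW}^1,\qquad \mathrm{DPW}^1\subsetneq\mathrm{NPW}^1,\qquad \mathrm{FO{+}DTC}^1\subsetneq\mathrm{FO{+}posTC}^1 .$$

Section 2 proves Theorem 1. Sections 3–5 prove Theorem 2 and do not depend on Section 2.

### Sources of ideas

Theorem 1 uses the tour of a computation tree [9, 6], routing through random intermediate addresses [10], and polynomial hashing [11].

Theorem 2 uses a counting idea from [8]: $2s$ generators yield a chain of $s^2$ idempotents whose total rank loss is small. Section 3 extends this from matching diagrams to partitions. Making subtrees indistinguishable one nesting level at a time follows [2, 3]. The new ingredients are a self-similar language on which the counting argument can be repeated indefinitely with the nondeterministic automaton fixed, and a random choice that makes the argument work in all surrounding contexts at once.

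The only outside results used in the proofs are (EH), Bertrand's postulate, and the superpolynomial growth of $\operatorname{lcm}(1,\dots,n)$.

## 2. Classical pebbles suffice

Fix $k\ge2$. In this section all automata are deterministic and have $k$ heads and weak nested pebbles. We identify the node set $V$ of the input with $\{0,\dots,n-1\}$ in preorder. This order is FO-definable.

Call a relation $R(\bar z)$ on the nodes of trees *testable* if some automaton does the following. It starts with all heads at the root and with fixed visible marks on $\bar z$. It halts with all heads at the root and none of its own pebbles on the tree, in a state that tells whether $R(\bar z)$ holds. A function is testable if its graph is. We also allow arguments from fixed finite sets, and we usually suppress parameters.

A head can traverse the tree in preorder without pebbles. It can therefore be sent to any pebble or mark without disturbing the other heads. This gives three basic facts.

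1. Atomic relations are testable, and testable relations are closed under FO operations, as in [4]. For a quantifier, carry a new pebble through all nodes and run the inner test at each, returning to the pebble before lifting it.
2. An automaton can evaluate a testable relation on its current head positions and then continue. It drops a pebble under each head, runs the test, sends each head back to its pebble, and lifts these pebbles.
3. To prove testability we may assume that $n$ is large. On the finitely many smaller trees, every relation is FO-definable.

A *position* is an element of $V^k\times C$, where $C$ is a fixed finite set. It records the $k$ head locations and a register in the finite control.

**Lemma 3.** Let $F$ be a testable partial function on positions. Suppose that for each $\xi$ in its domain, $\xi$ and $F(\xi)$ agree on at least one head. Then an automaton can move from any such $\xi$ to $F(\xi)$, leaving its pebble stack unchanged.

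*Proof.* Using fact 2, find a head $j$ on which $\xi$ and $F(\xi)$ agree. Drop a pebble under head $j$ first, and then one under each other head. With $k$ further pebbles, run lexicographically through all $k$-tuples, trying all register values, until the test identifies $F(\xi)$.

Move each head other than $j$ to its new location. Head $j$ now visits and lifts the $2k$ pebbles in stack order. It ends where the first pebble was dropped, which is its required location. ∎

Since $k\ge2$, any testable change of a single head is possible. In particular, the heads can be placed one at a time on any tuple that is a testable function of the parameters.

**Lemma 4.** Read fixed-length tuples of nodes as numbers in base $n$. Order, addition and multiplication of these numbers are testable. If $R(\bar x,\bar z)$ is testable, so is the function $\bar z\mapsto\#\{\bar x:R(\bar x,\bar z)\}$.

*Proof.* The order is FO-definable. For single nodes, test $a+b=c$ by starting two heads at $0$ and $a$ and advancing them together until the first reaches $b$.

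Let $2\le m<n$ be a parameter. For $a,b,c<m$, we have $a+b\equiv c \pmod m$ iff $a+b=c$ or $\exists w\,(a+w=m\wedge w+c=b)$. So addition modulo $m$ is testable.

If $f(x)$ is testable with values below $m$, then $\sum_{x<n}f(x)\bmod m$ is testable: head 1 runs through $x$, and head 2 holds the partial sum, updated by Lemma 3. Such sums give $a\bmod m$, $n\bmod m$ and $ab\bmod m$. Horner's rule then gives the residue of any tuple. Nested sums give the residue of $\#\{\bar x:R(\bar x,\bar z)\}$.

Finally, for large $n$, two integers bounded by a fixed power of $n$ are equal iff they are congruent modulo every $m$ with $2\le m<n$. So each required equality is a universal quantification of a testable relation. ∎

We may therefore use quantification, counting, division and primality on polynomially bounded numbers.

A step of an arbitrary function may change all $k$ coordinates, so Lemma 3 does not apply to it directly. For permutations, we can re-encode the tuples so that it does.

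**Lemma 5.** Let $\pi$ be a testable permutation of $\Omega=V^k\times\{0,1\}$. Then the relation "$\beta$ lies on the $\pi$-orbit of $\alpha$" is testable.

*Proof.* Identify $\Omega$ with $\{0,\dots,N-1\}$, where $N=2n^k$. Let $p$ be the largest prime with $p^2\le n$, and let $q$ be the least prime above $N$. Bertrand's postulate gives $n<4p^2$ and $q\le 2N$. Put $\mu=8N/p^3$. Since $k\ge2$, we have $\mu\ge p$.

*Hashing.* A *seed* is a triple $f_1,f_2,f_3$ of polynomials over $\mathbb F_q$ of degree below 8. It defines functions $h_j(w)=(f_j(w)\bmod q)\bmod p$ on $\Omega$. Writing $h\pi$ for $w\mapsto h(\pi(w))$, put
$$H_0=(h_1,h_2,h_3),\quad H_1=(h_1\pi,h_2,h_3),\quad H_2=(h_1\pi,h_2\pi,h_3),\quad H_3=H_0\pi .$$
Call the seed *good* if every fibre of $H_0$, $H_1$ and $H_2$ has at most $2\mu$ elements.

We show that good seeds exist for large $n$. Choose a seed uniformly at random, and fix $i\le2$ and a value of $H_i$. The three polynomials are independent and $\pi$ is injective. Hence the size $X$ of the fibre is a sum of 8-wise independent indicators $I_w$, with means $r_w\le(2/p)^3$. In particular $\mathbb EX\le\mu$.

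Expand $\mathbb E(X-\mathbb EX)^8$. A term vanishes if some index occurs in it exactly once, so the remaining terms have at most four distinct indices. Also $|\mathbb E(I_w-r_w)^j|\le r_w$ for $j\ge2$. Grouping terms by their pattern of equal indices gives $\mathbb E(X-\mathbb EX)^8\le c\mu^4$ for an absolute constant $c$. Thus
$$\Pr[X>2\mu]\le c/\mu^4\le c/p^4 .$$
There are $3p^3$ fibres, so a good seed exists once $p>3c$.

A seed consists of 24 numbers below $q$. By Lemma 4 the lexicographically least good seed is testable. We use this seed.

*Encoding.* For $i\le2$ let $\rho_i(w)=\#\{w'<w:H_i(w')=H_i(w)\}$, and let $\rho_3=\rho_0\pi$. Then
$$\rho_i(w)<2\mu<32\cdot4^k\,p^{2k-3}.$$
So $\rho_i(w)$ can be written as $2k-3$ base-$p$ digits and one element of a set $C$ of size $32\cdot4^k$. Together with the three digits of $H_i(w)$, this makes $2k$ digits. Store two digits in each head, which is possible because $p^2\le n$. We obtain testable injections
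$$\mathrm{code}_i:\Omega\to V^k\times C\quad(0\le i\le3),\qquad \mathrm{code}_3=\mathrm{code}_0\,\pi .$$

*Moving.* The automaton can swap any two stored digits by the steps
$$(a,b)\to(a+b,b)\to(a+b,a)\to(b,a)\pmod p,$$
since each step changes only one head.

For $i\le2$, the positions $\mathrm{code}_i(w)$ and $\mathrm{code}_{i+1}(w)$ agree in two digit places that depend only on $i$. Let $\sigma_i$ be a permutation of the digit places that brings these two into head 1. Then
$$\sigma_i(\mathrm{code}_i(w))\mapsto\sigma_i(\mathrm{code}_{i+1}(w))$$
is a testable partial function that fixes head 1. By Lemma 3, the automaton can apply $\sigma_i$, then this function, then $\sigma_i^{-1}$. Doing this for $i=0,1,2$ takes it from $\mathrm{code}_0(w)$ to $\mathrm{code}_0(\pi(w))$.

The automaton starts at $\mathrm{code}_0(\alpha)$ and iterates. It accepts if it meets $\mathrm{code}_0(\beta)$, and rejects if it first returns to $\mathrm{code}_0(\alpha)$. ∎

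**Proof of Theorem 1.** Clearly $\mathrm{wDPW}^k\subseteq\mathrm{DPW}^k$. By (EH) and fact 1, it suffices to show that $\varphi^*(\bar a,\bar b)$ is testable whenever $\varphi(\bar x,\bar y)$ is testable and functional.

Let $f$ be the partial function defined by $\varphi$, made undefined at $\bar b$. Call the $f$-preimages of $u\in V^k$ its children, ordered lexicographically. Define
$$\pi(u,0)=\begin{cases}(\text{first child of }u,\,0)&\text{if $u$ has a child,}\\(u,1)&\text{otherwise,}\end{cases}$$
$$\pi(u,1)=\begin{cases}(u,0)&\text{if $f(u)$ is undefined,}\\(\text{next sibling of }u,\,0)&\text{if there is one,}\\(f(u),1)&\text{otherwise.}\end{cases}$$

This map is FO-definable from $\varphi$ and $\bar b$, so it is testable. It is also onto:

- $(u,0)$ is the image of $(u,1)$, of $(f(u),0)$, or of (previous sibling, 1), according as $u$ has no parent, is a first child, or is a later child;
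- $(u,1)$ is the image of $(u,0)$ if $u$ has no child, and of (last child, 1) otherwise.

So $\pi$ is a permutation. The tuples from which $f$ leads to $\bar b$ form a tree with root $\bar b$, and the orbit of $(\bar b,0)$ is its depth-first tour. Hence $\varphi^*(\bar a,\bar b)$ holds iff $(\bar a,0)$ lies on this orbit. Apply Lemma 5. ∎

## 3. Partitions and idempotents

From now on all graphs are finite and undirected. A graph $G$ induces a partition $G|X$ on any set $X$ of its vertices: two vertices are in the same block iff they are connected in $G$.

For partitions $P,P'$ of the same set, let
$$\delta(P,P')=\text{the number of blocks of $P$ that are not blocks of $P'$}.$$
Note that $\delta(P,P')=0$ implies $P=P'$.

**Lemma 6 (replacement).** Let $Y,X_1,\dots,X_r$ be sets of vertices of a graph $H$. For each $i$, let $G_i$ and $G'_i$ be graphs that contain $X_i$, and whose other vertices lie neither in $H$ nor in a graph with a different index. Put $G=H\cup G_1\cup\dots\cup G_r$.

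Then there is a set of at most $\sum_i\delta(G_i|X_i,\,G_i'|X_i)$ exceptional blocks of $G|Y$ with the following property. Every other block of $G|Y$ is a block of $\tilde G|Y$, for every $\tilde G$ obtained by replacing some of the $G_i$ by $G'_i$.

*Proof.* Replace each $G_i$ and $G'_i$ by cliques on the blocks it induces on $X_i$. This does not affect connectivity among the vertices of $H$. Call a block of $G_i|X_i$ *bad* if it is not a block of $G_i'|X_i$. Each bad block lies in a single component of $G$.

If a component $K$ contains no bad block, then each $K\cap X_i$ is a union of blocks common to both partitions of $X_i$. So $K$ remains a component after any replacement. ∎

Fix a finite set $Q$. A *diagram* is a partition of the disjoint union of a left and a right copy of $Q$. We view its blocks as cliques.

For diagrams $a_1,\dots,a_r$, let $[a_1,\dots,a_r]$ be the graph obtained by identifying the right side of each diagram with the left side of the next. The product $a_1\cdots a_r$ is the partition induced on the two outer sides. This makes the diagrams a finite monoid $\mathcal D$, the partition monoid. The *trace* of a component is its intersection with the outer sides.

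A block $B$ is a *through block* if its left part $B_L$ and its right part $B_R$ are both nonempty. The rank $\operatorname{rk}a$ is the number of through blocks of $a$.

A block of $a$ contained in the left side is also a block of $ab$, and symmetrically on the right. Hence:

$(\ast)$ If $z\in e\mathcal De$, then every non-through block of $e$ is a block of $z$.

**Lemma 7.** Let $e\in\mathcal D$ be idempotent.

(a) If $z,z'\in e\mathcal De$, and a block $B$ of $e$ is a block of both $z$ and $z'$, then $B$ is a block of $zz'$.

(b) If $f\in e\mathcal De$ is idempotent, then $\delta(e,f)\le2(\operatorname{rk}e-\operatorname{rk}f)$.

*Proof.* (a) Since $ee=e$, some component $K$ of $[e,e]$ has trace $B$. A through block of either factor that lies in $K$ meets $B$ on an outer side, so it is that factor's copy of $B$. Thus, within each factor, $K$ is a union of blocks that are either $B$ or non-through. By $(\ast)$ and the hypothesis, all of these are blocks of $z$ and of $z'$. So $K$ is also a component of $[z,z']$.

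(b) We have $fef=fe=ef=f$. For each through block $F$ of $f$, let $K_F$ be the component of $[f,e,f]$ with trace $F$. These components are disjoint, and each contains a through block of the middle factor. Let $s$ be the number of them that contain exactly one. Then $s+2(\operatorname{rk}f-s)\le\operatorname{rk}e$, so
$$s\ge2\operatorname{rk}f-\operatorname{rk}e .$$

Suppose $K_F$ contains exactly one through block $B$ of the middle factor. We claim that $B=F$.

In the subgraph $[f,e]$, let $K'$ be the component with trace $F$. It contains $F_L$, so $K'\subseteq K_F$. A block of $e$ contained in the right side is a whole component of $[f,e]$. Hence every vertex of $K'$ on the right outer side lies in a through block of $e$, and that block must be $B$. It follows that $F_R=B_R$. The symmetric argument in $[e,f]$ gives $F_L=B_L$, which proves the claim.

So at least $s$ through blocks of $e$ are blocks of $f$. By $(\ast)$,
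$$\delta(e,f)\le\operatorname{rk}e-s\le2(\operatorname{rk}e-\operatorname{rk}f).\qquad∎$$

**Lemma 8 (chain).** Let $e$ be idempotent, and let $z_1,\dots,z_N\in e\mathcal De$. Suppose that all but at most $D$ blocks of $e$ are blocks of every $z_m$. Let $b_0=e$, and let $b_m$ be the idempotent power of $b_{m-1}z_mb_{m-1}$. Then
$$\sum_{m=1}^N\delta(b_{m-1},b_m)\le2D .$$

*Proof.* Since $b_m\in b_{m-1}\mathcal Db_{m-1}$, Lemma 7(b) bounds the sum by $2(\operatorname{rk}e-\operatorname{rk}b_N)$. The diagram $b_N$ is a product of $e$ and the $z_m$. So Lemma 7(a) gives $\operatorname{rk}b_N\ge\operatorname{rk}e-D$. ∎

## 4. The separating language

### Expressions

The alphabet $\Sigma$ has leaves $0,1,\#$ and two symbols $g,c$ of rank 11. A *context* is a tree with one hole $\square$. Contexts are composed from top to bottom.

The leaf $0$ is a false *expression*, and the leaf $1$ is a true one. A *cell* is a context $c(x_1,\dots,x_{10},\square)$ in which every $x_i$ is an expression. If $u_1,\dots,u_{10}$ are expressions and $w$ is a sequence of cells, then
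$$g(u_1,\dots,u_{10},\,w(\#))$$
is an expression. It is true iff there are $i\in\{1,\dots,5\}$, $j\in\{6,\dots,10\}$ and a cell $c(x_1,\dots,x_{10},\square)$ of $w$ such that $u_i,x_i,x_j,u_j$ are all true.

Consider the following nondeterministic automaton without pebbles. It starts at the root in state *enter*, and accepts at the root in state *done*. In the table, $i$ ranges over $1,\dots,5$ and $j$ over $6,\dots,10$.

| State and location | Action |
|---|---|
| *enter*, at a leaf $1$ | Switch to *done*. |
| *enter*, at a $g$-node | Choose $i$ and *enter* child $i$. |
| *done*, at child $i$ of a $g$-node | Remember $i$, descend from that $g$-node along 11th children to some $c$-node, and *enter* its child $i$. |
| *done*, at child $i$ of a $c$-node | Choose $j$ and *enter* sibling $j$. |
| *done*, at child $j$ of a $c$-node | Remember $j$, climb to the nearest proper ancestor labelled $g$, and *enter* its child $j$. |
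| *done*, at child $j$ of a $g$-node | Move to the parent in state *done*. |

Suppose the automaton enters a subexpression. By induction, it cannot leave before it is in state *done* at the root of that subexpression, and it can get there iff the subexpression is true.

Let $L\in\mathrm{NW}^1$ be the language of this automaton. It contains every true expression and no false one.

### Blind automata and graph schemes

Fix a finite set $\mathrm{Var}$ of variables. We use *marked trees*, over the alphabet $\Sigma\times2^{\mathrm{Var}}$. Expressions are regarded as trees without marks.

A *bottom-up automaton* $M$ is a finite set $S$ with an operation $a^M:S^r\to S$ for each symbol $a$ of rank $r$. It assigns a state $M(t)$ to every tree and a map $S\to S$ to every context. We say that:

- $M$ *recognizes* a language if $M(t)$ determines whether $t$ belongs to it;
- $M'$ *extends* $M$ if $M'(t)$ determines $M(t)$;
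- $M$ is **blind** if $M(t_0)=M(t_1)$ for some false expression $t_0$ and some true expression $t_1$.

We will show that every $\mathrm{FO{+}STC}^1$ language is recognized by a blind automaton. No such language can equal $L$.

Call a map $\kappa:S\to S$ an *environment*. Write $t_v$ for the subtree of $t$ at $v$. Suppose $v$ has label $a$ and children $v_1,\dots,v_r$, and let $\kappa_v$ be the map of the context obtained by cutting out $t_v$. The *view* of $v$ under $\kappa$ is
$$\bigl(a,\ M(t_{v_1}),\dots,M(t_{v_r}),\ \kappa\circ\kappa_v\bigr).$$

A *scheme* over $M$ consists of a finite set $Q$ and, for each possible view with $r$ children, a graph on $\{0,\dots,r\}\times Q$.

A scheme defines a graph $G_\kappa(t)$. Its vertices are the *ports* $(v,q)$, where $v$ is a node and $q\in Q$. Each node $v$ contributes the edges prescribed by its view under $\kappa$, with $0$ standing for $v$ and $i$ for $v_i$. Let $P_\kappa(t)$ be the partition of $Q$ that this graph induces on the ports of the root. Put
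$$M^+(t)=\bigl(M(t),\,(P_\kappa(t))_{\kappa\in S^S}\bigr).$$

This value is computed by a bottom-up automaton extending $M$. Indeed, let $t=a(t_1,\dots,t_r)$ and $s_i=M(t_i)$. The nodes of $t_i$ contribute to $G_\kappa(t)$ a copy of $G_{\kappa'}(t_i)$, where $\kappa'(s)=\kappa(a^M(s_1,\dots,s,\dots,s_r))$ with $s$ in place $i$. This copy meets the rest of the graph only in its root ports. So $a$ and the values $M^+(t_i)$ determine $M^+(t)$.

**Proposition 9.** If $M$ is blind, then $M^+$ is blind, for every scheme over $M$.

*Proof.* Say that a real number $d$ is *attained* if there are a state $\sigma\in S$ and a finitely supported random pair $(t_0,t_1)$ of expressions such that:

- $t_0$ is always false, $t_1$ is always true, and always $M(t_0)=M(t_1)=\sigma$;
- $\mathbb E\,\delta(P_\kappa(t_0),P_\kappa(t_1))\le d$ for every environment $\kappa$.

Since $M$ is blind, $|Q|$ is attained. We prove that **if $d$ is attained, then so is $4d/5$**.

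This suffices. Some $d<1/|S^S|$ is then attained, so the nonnegative integer $\sum_\kappa\delta(P_\kappa(t_0),P_\kappa(t_1))$ has expectation below 1. It is therefore zero for some pair, and that pair satisfies $M^+(t_0)=M^+(t_1)$.

*Step 1: the new pairs.* Suppose $d$ is attained with state $\sigma$. Define
$$\theta(s)=c^M(\sigma,\dots,\sigma,s),\qquad\gamma(s)=g^M(\sigma,\dots,\sigma,s).$$
Choose $\omega\ge1$ such that all $\omega$-th powers in the finite monoids $S^S$ and $\mathcal D$ are idempotent. Put $\varepsilon=\theta^\omega$ and $s_*=\varepsilon(M(\#))$.

Fix an outcome $(t_0,t_1)$. Enumerate $\{1,\dots,5\}\times\{6,\dots,10\}$ as $(i_m,j_m)$ for $m=1,\dots,25$. Let $\bar x_m$ be the 10-tuple with $t_1$ in places $i_m,j_m$ and $t_0$ elsewhere. Let $\bar x_0$ consist of ten copies of $t_0$.

For $0\le m\le25$, the *unit* $U_m$ is the cell $c(\bar x_m,\square)$ followed by $\omega-1$ cells $c(\bar x_0,\square)$. Every unit induces the idempotent map $\varepsilon$ on $S$.

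For $m\ge1$ and a nonempty word $w$ of units, let
$$T_m[w]=g\bigl(\bar x_m,\ U_0\,w\,U_0(\#)\bigr).$$
This expression is true iff $U_m$ occurs in $w$. Its $M$-state is $\sigma'=\gamma(s_*)$, whatever $m$, $w$ and the outcome $(t_0,t_1)$ are.

Define words of units by
$$E=U_0^{\omega},\qquad Z_m=E\,U_m\,U_0^{\omega-1}E\quad(0\le m\le25),$$
$$W_0=E,\qquad W_m=(W_{m-1}Z_mW_{m-1})^\omega\quad(1\le m\le 25).$$
For $m\ge1$, the unit $U_m$ occurs in $W_m$ but not in $W_{m-1}$. So $T_m[W_{m-1}]$ is false and $T_m[W_m]$ is true.

The new random pair is
$$\bigl(T_m[W_{m-1}],\ T_m[W_m]\bigr),$$
where $m$ is uniform in $\{1,\dots,25\}$ and independent of $(t_0,t_1)$. This definition involves no environment. We now fix an arbitrary $\kappa$ and bound the expected value of $\delta$.

*Step 2: units give diagrams.* Consider any occurrence of a unit in the part $w$ of $T_m[w]$. The context above it, composed with $\kappa$, induces the map $\kappa\gamma\varepsilon$. The tree in its hole has state $s_*$. Both facts follow from $\varepsilon^2=\varepsilon$ and the two padding copies of $U_0$.

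Hence the views of the nodes of this unit do not depend on $m$, on $w$, or on the place of the occurrence. Neither does the graph that these nodes contribute. That graph meets the rest of $G_\kappa(T_m[w])$ only in the ports of the unit's top node and of the node filling its hole.

Taking these two port sets as the left and right sides gives a diagram $h(U)$ for each unit $U$. Extend $h$ multiplicatively to words. Then $h(w)$ is the diagram induced by the graph that $w$ contributes.

For fixed $m$, the graph contributed by the nodes outside $w$ does not depend on $w$, because every $w$ induces $\varepsilon$. Lemma 6 with $r=1$ therefore gives
$$\delta\bigl(P_\kappa(T_m[w]),P_\kappa(T_m[w'])\bigr)\le\delta\bigl(h(w),h(w')\bigr).\tag{1}$$

*Step 3: all 25 words $Z_m$ vary in the same ten places.* The diagram $e=h(E)=h(Z_0)$ is idempotent, and each $z_m=h(Z_m)$ lies in $e\mathcal De$.

The words $Z_0,\dots,Z_{25}$ differ only in the ten side subtrees of one cell. In $Z_0$, the $i$-th of these subtrees contributes $G_{\kappa_i}(t_0)$, where
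$$\kappa_i(s)=\kappa\gamma\varepsilon\bigl(c^M(\sigma,\dots,s,\dots,\sigma,\ \theta^{\omega-1}(s_*))\bigr),$$
with $s$ in place $i$. The maps $\kappa_i$ do not depend on the outcome $(t_0,t_1)$.

Replacing one of these subtrees by $t_1$ changes no view outside it, since $M(t_0)=M(t_1)$. So the graph of $Z_m$ is obtained from the graph of $Z_0$ by replacing two of the ten graphs $G_{\kappa_i}(t_0)$ by $G_{\kappa_i}(t_1)$. By Lemma 6, all but at most
$$D=\sum_{i=1}^{10}\delta\bigl(P_{\kappa_i}(t_0),P_{\kappa_i}(t_1)\bigr)$$
blocks of $e$ are blocks of every $z_m$. By hypothesis, $\mathbb ED\le10d$.

*Step 4: averaging.* The diagrams $b_m=h(W_m)$ are those of Lemma 8. That lemma and (1) give
$$\sum_{m=1}^{25}\delta\bigl(P_\kappa(T_m[W_{m-1}]),P_\kappa(T_m[W_m])\bigr)\le2D .$$
So for the new random pair, the expected value of $\delta$ is at most $2\cdot10d/25=4d/5$. This holds for every $\kappa$, so $4d/5$ is attained, with state $\sigma'$. ∎

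## 5. From schemes to logic

Write $t[x{:}u]$ for the tree $t$ with the mark $x$ added at node $u$. Given $M$ and variables $x,y$, define
$$\tau(t,u)=\bigl(M(t[x{:}u]),\,M(t[y{:}u])\bigr),\qquad X(t)=\{\tau(t,u):u\text{ a node of }t\}.$$

The value $M^\circ(t)=(M(t),X(t))$ is computed by a bottom-up automaton with state set $S\times2^{S\times S}$. At a symbol $a$ with child states $(s_i,X_i)$, the first component is $a^M(s_1,\dots,s_r)$. The second component consists of:

- the pair obtained by marking the root;
- for each $i$, the images of the pairs in $X_i$ under $s\mapsto a^M(s_1,\dots,s,\dots,s_r)$, applied to both coordinates.

We use this rule on the whole state set, including the states $(s,\varnothing)$.

**Lemma 10.** If $M$ is blind, then $M^\circ$ is blind.

*Proof.* Take the following scheme, with $Q=\{*\}\cup S^2$. Each node $v$ joins each of its ports to the port of the same name at every child. It also joins $(v,*)$ to $(v,\tau(t,v))$. Under the identity environment, $\tau(t,v)$ can be read off the view of $v$.

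The block of $*$ in $P_{\mathrm{id}}(t)$ is $\{*\}\cup X(t)$. So $M^+$ extends $M^\circ$, and Proposition 9 applies. ∎

**Proposition 11.** The language of every $\mathrm{FO{+}STC}^1$ sentence over $\Sigma$ is recognized by a blind automaton.

*Proof.* Rename the bound variables apart, and let $\mathrm{Var}$ be the set of them. For $W\subseteq\mathrm{Var}$, a *$W$-tree* is a marked tree in which each variable of $W$ marks exactly one node and no other variable occurs. For an occurrence $\varphi$ of a subformula, let $W$ be the set of variables bound above it, and let $K_\varphi$ be the set of $W$-trees satisfying $\varphi$.

Start with the automaton that records how often each variable occurs ($0$, $1$ or more times), which variables mark the root, and which atomic formulas hold of marked nodes. It recognizes the set of $W$-trees for every $W$, and it recognizes $K_\varphi$ for atomic $\varphi$. It is blind, because all trees without marks have the same state.

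We process the subformulas from the inside out. Each time, we replace the current blind automaton $M$ by a blind extension that also recognizes the next language.

*Boolean connectives* need no change.

*Quantifiers.* If $M$ recognizes $K_\varphi$, then $M^\circ$, taken with $y=x$, recognizes $K_{\exists x\varphi}$. It is blind by Lemma 10.

*Symmetric closure.* Let $\psi=[\mathrm{STC}_{x,y}\varphi](a,b)$, where $a,b\in W$ and $x,y\notin W$, and suppose $M$ recognizes $K_\varphi$. We build a scheme over the blind automaton $M^\circ$.

On a $W$-tree $t$, call distinct nodes $u,w$ *neighbours* if $\varphi(u,w)$ or $\varphi(w,u)$ holds. For $u\in t_v$, call $\tau(t_v,u)$ the *type of $u$ at $v$*. A type is *live at $v$* if some node of that type in $t_v$ has a neighbour outside $t_v$.

Nodes of the same type at $v$ have the same neighbours outside $t_v$. So all nodes of a live type lie in one component of the neighbour graph.

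The $M^\circ$-view of $v$, under the identity environment, determines the following data.

- It determines the $M$-view of $v$, the sets $X(t_{v_i})$ and $X(t_v)$, the type of $v$ at $v$, and the type at $v$ of a node with a given type at $v_i$.
- It determines whether a node of a given type at $v_i$ is a neighbour of $v$, or of a node of a given type at $v_j$ for $j\ne i$. Indeed, the types and the $M$-view give the $M$-state of the tree marked with both $x$ and $y$.
- It determines which types $(\alpha_1,\alpha_2)\in X(t_v)$ are live. Feed $(\alpha_1,\varnothing)$ into the $M^\circ$-map of the context of $v$. The second coordinates of the resulting set of pairs are the states $M(t[x{:}u][y{:}w])$, for $u$ of this type and $w$ outside $t_v$. Feeding in $(\alpha_2,\varnothing)$ and reading first coordinates handles the other direction.

Let $Q=S^2\cup\{\bullet,\mathrm{in},\mathrm{out}\}$. The port $(v,\bullet)$ *represents* the set $\{v\}$. The port $(v,\alpha)$ represents the set of nodes of type $\alpha$ at $v$. Node $v$ contributes the following edges, all determined by its view.

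1. Join $(v,\bullet)$ to $(v,\alpha)$ if $\alpha$ is the type of $v$ at $v$ and is live at $v$.
2. Join $(v_i,\alpha)$ to $(v,\alpha')$ if $\alpha\in X(t_{v_i})$, the resulting type at $v$ is $\alpha'$, and $\alpha'$ is live at $v$.
3. Join $(v,\bullet)$ to $(v_i,\alpha)$, and join $(v_i,\alpha)$ to $(v_j,\beta)$ for $i\neq j$, whenever the two represented sets are nonempty and their members are neighbours.

Every endpoint of such an edge is a $\bullet$-port or the port of a live type. It therefore represents a nonempty subset of one component of the neighbour graph. The two endpoints of an edge give the same component.

Conversely, let $u,w$ be neighbours with least common ancestor $v$. The type of $u$ is live at every node on the path from $u$ up to, but excluding, $v$. The same holds for $w$. So rules 1 and 2, together with one edge from rule 3, connect $(u,\bullet)$ to $(w,\bullet)$.

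Hence two $\bullet$-ports are connected iff their nodes lie in the same component of the neighbour graph.

Finally, join the in-port of each node to the in-ports of its children, and do the same for out-ports. Join $(v,\bullet)$ to $(v,\mathrm{in})$ at the node marked $a$, and to $(v,\mathrm{out})$ at the node marked $b$.

A $W$-tree $t$ now satisfies $\psi$ iff $\mathrm{in}$ and $\mathrm{out}$ lie in the same block of $P_{\mathrm{id}}(t)$. So $(M^\circ)^+$ recognizes $K_\psi$. It extends $M$, and it is blind by Proposition 9. ∎

**Proof of Theorem 2.** By Proposition 11, every $\mathrm{FO{+}STC}^1$ sentence has the same truth value on some false expression and some true expression. So no such sentence defines $L$.

The inclusion $\mathrm{FO{+}DTC}^1\subseteq\mathrm{FO{+}STC}^1$ is standard (cf. [5]). For functional $\varphi$,
$$\varphi^*(a,b)\iff[\mathrm{STC}_{x,y}(\varphi\wedge x\ne b)](a,b).$$
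Indeed, once the outgoing edge of $b$ is removed, the set of nodes that reach $b$ is closed under both predecessors and successors.

Thus $L\notin\mathrm{FO{+}DTC}^1$. Since $L\in\mathrm{NW}^1\subseteq\mathrm{NPW}^1$, the remaining statements follow from (EH). ∎

## 6. Remarks

Theorem 2 also holds for binary trees. Read $g(t_1,\dots,t_{11})$ as an abbreviation for $g_1(t_1,g_2(t_2,\dots g_{10}(t_{10},t_{11})\dots))$, and treat $c$ in the same way. The proof is unchanged, with $g^M$ and $c^M$ denoting the composed operations.

This paper does not decide whether $\mathrm{NPW}^1$ is closed under complement, whether Theorem 1 has a nondeterministic analogue, or whether $\mathrm{DPW}^k=\mathrm{NPW}^k$ for $k\ge2$.
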